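\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[scale=.73]{geometry}
\usepackage{cite}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\CC{{\mathcal C}}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\WR}{WR}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Dynamic low tree-depth colorings of graphs with bounded expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak coloring orders and low tree-depth colorings are the two standard
decompositions of graphs from classes with bounded expansion.
Brodal and Fagerberg [WADS 1999, 342--351] showed how to maintain a bounded
out-degree orientation of a sparse graph under edge insertions and deletions.
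Dvo\v r\'ak and T\r uma [WADS 2013, 304--315] extended this to fraternal
augmentations and raised the problem of maintaining low tree-depth colorings.
We show that, on every class with bounded expansion and for every $r$, a vertex
order with bounded weak $r$-coloring number can be maintained deterministically
in amortized time $O(\log n)$. This yields a low tree-depth coloring with a
bounded number of colors and the same update time, in which the color of a vertex
is computed on request in time $O((\log^* n)^2)$. If all colors have to be stored,
we obtain $O(L)$ colors with amortized update time $O(Ln^{1/L})$. By a known
lower bound, polynomial update time cannot be avoided in this model when the
number of colors is bounded.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Classes with bounded expansion, introduced by Ne\v set\v ril and Ossona de
Mendez~\cite{NesO08}, form a common generalization of classes with bounded degree
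and of proper minor closed classes; their theory is the subject of the
monograph~\cite{NesO12}. Algorithms for these classes usually start by computing
one of two decompositions. The first is a \emph{low tree-depth coloring}: for a
given $p$, the vertices are colored with a bounded number of colors so that any
$i\le p$ color classes induce a graph with tree-depth at most $i$. The second is a
\emph{weak coloring order}~\cite{KieY03,Zhu09}: for a given $r$, the vertices are
ordered so that, for each vertex $v$, only boundedly many vertices occur as the
minimum of a path of length at most $r$ starting at $v$. Formal definitions are
given in Section~\ref{sec:notation}, and we refer
to~\cite{Dvo13,DvoKT13,GroKS17,NesO12} for applications to subgraph problems,
domination and model checking.

Much less is known when the graph changes by edge insertions and deletions.
Suitable decompositions can be maintained for graphs with bounded
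tree-depth~\cite{DvoKT14} and bounded tree-width~\cite{KorMNPS23,Kor25}. For
general sparse graphs, the basic tool is the algorithm of Brodal and
Fagerberg~\cite{BroF99}, which maintains a bounded out-degree orientation of an
$n$-vertex graph with bounded arboricity in amortized time $O(\log n)$. By
iterating it, Dvo\v r\'ak and T\r uma~\cite{DvoT13} maintained fraternal
augmentations, and so subgraph counts, in amortized polylogarithmic time on every
class with bounded expansion. Recently, Bosek, Nadara, Pilipczuk and
Zych-Pawlewicz~\cite{BosNPZ26} designed dynamic data structures for distance
domination and independence on these classes. Dvo\v r\'ak and T\r uma remarked
that it would be useful to maintain low tree-depth colorings themselves, and that
this appears to be difficult. We phrase their problem as follows.

\begin{problem}[after Dvo\v r\'ak and T\r uma~\cite{DvoT13}]
\label{prob:main}
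Can a low tree-depth coloring of a dynamic graph from a class with bounded
expansion be maintained efficiently?
\end{problem}

There are two established meanings of maintaining a coloring, see~\cite{HenNW20}.
A coloring is maintained \emph{explicitly} if the color of each vertex is stored.
It is maintained \emph{implicitly} if the color of a vertex is computed on request
and all answers given between two updates agree with a single coloring. Low
tree-depth colorings are proper, so the explicit version is limited by the
following result.

\begin{theorem}[Barba et al.~\cite{BarCKLRRV19}]
\label{thm:lower}
For every fixed $c\ge 2$, an algorithm that explicitly maintains a proper
$c$-coloring of a dynamic $n$-vertex forest can be forced to recolor
$\Omega\bigl(n^{2/(c(c-1))}\bigr)$ vertices per update on average.
\end{theorem}

We solve Problem~\ref{prob:main} in both models. The solution rests on our main
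result, which says that weak coloring orders are not subject to such a lower
bound.

\begin{theorem}
\label{thm:order}
For every positive integer $r$, there exists $\gamma$ such that the following
holds for all integers $n,w\ge 2$. There is a deterministic data structure that,
for a dynamic $n$-vertex graph $G$ with $\wcol_r(G)\le w$ at all times, maintains
an order $\sigma$ with $\wcol_r(G,\sigma)\le w^\gamma$ in amortized time
$O(w^\gamma\log n)$ per update. Two vertices can be compared in constant time, and
the vertices weakly $r$-reachable from a given vertex can be listed in time
$O(w^\gamma)$.
\end{theorem}

We state the consequences for $p$-centered colorings, which are a stronger form of
low tree-depth colorings.

\begin{theorem}
\label{thm:coloring}
Let $\CC$ be a class with bounded expansion and let $p$ be a positive integer. A
$p$-centered coloring of a dynamic $n$-vertex graph that belongs to $\CC$ at all
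times can be maintained deterministically
\begin{itemize}
\item implicitly, with $O(1)$ colors, amortized update time $O(\log n)$ and query
      time $O((\log^* n)^2)$, and
\item explicitly, with $O(L)$ colors and amortized update time $O(Ln^{1/L})$, for
      any given integer $L$ with $1\le L\le\lceil\log_2 n\rceil$.
\end{itemize}
The implied constants depend only on $\CC$ and $p$.
\end{theorem}

In the explicit model, we thus get $O(\log n)$ colors with update time
$O(\log n)$, and a bounded number of colors with update time $O(n^\varepsilon)$
for any fixed $\varepsilon>0$. By Theorem~\ref{thm:lower}, the last bound cannot be
replaced with $n^{o(1)}$ if $\CC$ contains all forests. The constants in the
explicit part are polynomial in a weak coloring number. Since weak coloring
numbers are $n^{o(1)}$ on nowhere dense classes~\cite{NesO11}, both decompositions
can be maintained on such classes too, with the weak coloring number, the number of
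colors and the amortized update time all being $O(n^\varepsilon)$.

The case $r=1$ of Theorem~\ref{thm:order} follows from~\cite{BroF99}. For larger
$r$, it is not enough to apply this case to a fraternal augmentation. For example,
a once subdivided star oriented towards its center is its own fraternal
augmentation. If we list the leaves, then the center and then the other vertices,
each vertex has at most two earlier neighbors, yet all leaves are weakly
$2$-reachable from the center. Nor can the weak reachability relation be stored,
because an edge inserted between the centers of two stars changes it for linearly
many vertices. We store the strong reachability relations instead. These depend on
the order itself, so repairing the order for one radius damages it for the other
radii, and the main difficulty is to show that this feedback dies out.

The proof of Theorem~\ref{thm:order} has an offline step and an online step. In
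the offline step, we show that an observer who knows all updates in advance can
keep a good order by relocating $O(\log n)$ vertices per update. We use a recursion
over time intervals, which is a standard device for offline
problems~\cite{Epp94,HeTZ14}, and a closure operation similar to that of Drange et
al.~\cite{DraEtAl16}. In the online step, we analyze the following rule: a vertex
that strongly reaches too many vertices is moved to the front. As in the work of
Sleator and Tarjan~\cite{SleT85} and of Brodal and Fagerberg~\cite{BroF99}, the
potential counts disagreements with an offline solution. The point is that a single
offline order controls the strong reachability relations of all the orders that
the algorithm encounters (Lemma~\ref{lm:two}). Hence the moves of the algorithm
never force the offline solution to change.

Section~\ref{sec:notation} contains definitions and standard facts. The offline
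step is carried out in Section~\ref{sec:offline} and the online step in
Section~\ref{sec:online}. Theorems~\ref{thm:order} and~\ref{thm:coloring} are
derived in Section~\ref{sec:main}.

\section{Notation}
\label{sec:notation}

Graphs are finite and simple, the length of a path is the number of its edges, and
$[k]=\{1,\ldots,k\}$. A \emph{dynamic $n$-vertex graph} is a sequence
$G_0,G_1,\ldots,G_T$ of graphs with the vertex set $V=[n]$ such that $G_0$ has no
edges and $G_t$ arises from $G_{t-1}$ by inserting or deleting one edge; this is
the \emph{update at time $t$}. A data structure has \emph{amortized update time}
$\tau$ if, for every $T$, it processes the first $T$ updates in total time at most
$T\tau$. We use the word RAM model with words of $O(\log n)$ bits. The
initialization, which is not counted in the update time, takes time $O(n)$, or
$O(Ln)$ for the explicit coloring. Implied constants may always depend on $r$.

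\subsection{Weak coloring orders}
\label{subsec:orders}

An \emph{order} always means a linear order of the vertex set. Let $\sigma$ be an
order of a graph $G$, and let $i\ge 0$. A vertex $u$ is \emph{weakly $i$-reachable}
from $v$ if there is a path of length at most $i$ from $v$ to $u$ whose smallest
vertex is $u$. The set of such vertices, which includes $v$, is denoted by
$\WR_i^\sigma(v)$. A vertex $u$ is \emph{strongly $i$-reachable} from $v$ if
$u<_\sigma v$ and there is a path of length at most $i$ from $v$ to $u$ whose
internal vertices are all larger than $v$. The set of such vertices is denoted by
$\SR_i^\sigma(v)$, and the pairs $\{u,v\}$ with $u\in\SR_i^\sigma(v)$ are called
the \emph{$i$-links} of $(G,\sigma)$. We drop the superscript when the order is
clear.

Let $\wcol_r(G,\sigma)$ be the maximum size of $\WR_r^\sigma(v)$. The \emph{weak
$r$-coloring number} $\wcol_r(G)$ is the minimum of $\wcol_r(G,\sigma)$ over all
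orders $\sigma$. Zhu~\cite{Zhu09} proved that a class has \emph{bounded expansion}
if and only if $\wcol_r$ is bounded on it for every $r$; the reader may take this
as the definition.

An \emph{$r$-fan} from a vertex $v$ to a set $X$ not containing $v$ is a family of
paths of length at most $r$ from $v$ to vertices of $X$ such that any two of them
share only $v$. Its \emph{size} is the number of the paths.

The next three propositions are standard; the first goes back to Kierstead and
Yang~\cite{KieY03} and the second to Dvo\v r\'ak~\cite{Dvo13}. Each of them concerns
a graph with a fixed order.

\begin{proposition}
\label{prop:weak}
A vertex $u$ belongs to $\WR_i(v)$ if and only if there are vertices
$v=v_0,v_1,\ldots,v_s=u$, $s\ge0$, and positive integers $j_1,\ldots,j_s$ with sum at
most $i$ such that $v_\ell\in\SR_{j_\ell}(v_{\ell-1})$ for every $\ell\in[s]$. In
particular, if $|\SR_i(x)|\le d$ for all $x$, then $|\WR_i(v)|\le(d+1)^i$.
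\end{proposition}

\begin{proof}
Given a path witnessing that $u\in\WR_i(v)$, let $v_\ell$ be its first vertex after
$v_{\ell-1}$ that is smaller than $v_{\ell-1}$. Conversely, the concatenation of the
$s$ witnessing paths is a walk of length at most $i$ from $v$ to $u$ whose smallest
vertex is $u$.
\end{proof}

\begin{proposition}
\label{prop:fan}
Let $a\ge1$. If no vertex has an $r$-fan of size larger than $a$ to the set of its
predecessors, then $|\SR_r(v)|\le a^r$ for every vertex $v$.
\end{proposition}

\begin{proof}
Run a breadth-first search from $v$ that does not continue from predecessors of
$v$, and keep only the tree paths from $v$ to $\SR_r(v)$. If $\SR_r(v)$ is non-empty,
we get a rooted tree of depth at most $r$ whose leaves are the vertices of
$\SR_r(v)$. Every other vertex $x$ of the tree is larger than all the leaves.
Choosing a leaf below each child of $x$ gives an $r$-fan from $x$ to its
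predecessors, so $x$ has at most $a$ children.
\end{proof}

For $i\ge2$ and a vertex $x$, let $P_i(x)$ consist of the pairs $\{x,u\}$ with
$u\in\SR_1(x)$, and of the pairs $\{u,v\}$ of distinct vertices such that
$u\in\SR_j(x)$ and $v\in\SR_{i-j}(x)$ for some $j\in[i-1]$. If
$|\SR_{i-1}(x)|\le d$, then $|P_i(x)|\le\binom{d+1}{2}\le d^2$.

\begin{proposition}
\label{prop:links}
For $i\ge2$, the set of $i$-links is the union of the sets $P_i(x)$.
\end{proposition}

\begin{proof}
The pairs of the first kind are exactly the edges. If an $i$-link is witnessed by a
path with an internal vertex, then it belongs to $P_i(x)$ for the smallest internal
vertex $x$. Conversely, the vertices of a pair of the second kind in $P_i(x)$ are
smaller than $x$, and they are joined by a walk of length at most $i$ with no
internal vertex smaller than $x$.
\end{proof}

\subsection{Centered colorings}
\label{subsec:centered}

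A color is \emph{unique} in a subgraph if it appears on exactly one of its vertices.
A vertex coloring is \emph{$p$-centered} if every connected subgraph with at most
$p$ colors has a unique color. In such a coloring, any $i\le p$ color classes induce
a graph with tree-depth at most $i$~\cite{NesO12}. We will use the following
criterion, which is implicit in~\cite{Zhu09}. The diameter of a subgraph is measured
in the subgraph itself.

\begin{proposition}
\label{prop:centered}
If every connected subgraph with diameter at most $2^p-1$ has a unique color, then
the coloring is $p$-centered.
\end{proposition}

\begin{proof}
By induction on $i\le p$, every path with $2^i$ vertices has at least $i+1$ colors:
deleting a vertex with a unique color leaves a subpath with $2^{i-1}$ vertices. So a
connected subgraph with at most $p$ colors contains no path with $2^p$ vertices, and
the assumption applies to it.
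\end{proof}

\section{Offline step}
\label{sec:offline}

Fix a positive integer $r$ for this section and the next one. The \emph{distance} of
two orders of $V$ is the minimum size of a set $Q$ such that the orders agree on
$V\setminus Q$. A \emph{schedule of width $W$} for a dynamic graph $G_0,\ldots,G_T$
is a sequence of orders $\pi_1,\ldots,\pi_T$ such that
\[\wcol_r(G_{t-1},\pi_t)\le W\quad\mbox{and}\quad\wcol_r(G_t,\pi_t)\le W\]
for every $t\in[T]$. Its \emph{cost} is the sum of the distances of consecutive
orders. We will construct a cheap schedule by putting in front the vertices that are
involved in updates close in time. The next lemma, which is also used in
Section~\ref{sec:main}, supplies the vertices that have to accompany them.

\begin{lemma}
\label{lm:absorb}
Suppose that $\wcol_r(G,\sigma)\le w$. Start with a set $X=S$ of vertices, and as
long as some vertex outside $X$ is weakly $r$-reachable from at least $2w$ vertices
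of $X$, add it to $X$. The resulting set satisfies $|X|\le2|S|$.
\end{lemma}

\begin{proof}
The number of pairs $(x,y)$ with $x\in X$, $y\in X\setminus S$ and $y\in\WR_r(x)$ is
at least $2w(|X|-|S|)$ and at most $w|X|$.
\end{proof}

This set depends on the order. To get nested sets, we need a canonical version of
it. Given $w$, call a set $X$ \emph{closed} in $G$ if no vertex outside $X$ has an
$r$-fan of size larger than $3w$ to $X$. The set of all vertices is closed. The
intersection of closed sets $X$ and $Y$ is closed, since a fan to $X\cap Y$ from a
vertex outside $X$ is a fan to $X$, and likewise for $Y$. Hence every set $S$ has a
smallest closed superset $\cl_G(S)$, and $S\subseteq S'$ implies
$\cl_G(S)\subseteq\cl_G(S')$.

\begin{lemma}
\label{lm:closure}
If $\wcol_r(G)\le w$, then $|\cl_G(S)|\le2|S|$ for every set $S$. Moreover,
$\cl_G(S)$ does not change when edges with both ends in $S$ are inserted or deleted.
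\end{lemma}

\begin{proof}
Fix an order $\sigma$ with $\wcol_r(G,\sigma)\le w$. For the first claim, it is
enough to show that the set $X$ from Lemma~\ref{lm:absorb} is closed. Consider an
$r$-fan from $v\notin X$ to $X$. The paths whose minimum is not $v$ have distinct
minima, all in $\WR_r(v)$, so there are at most $w$ of them. The other paths end in
distinct vertices of $X$ from which $v$ is weakly $r$-reachable, so there are fewer
than $2w$ of them.

For the second claim, note that each path of a fan to a set $X$ can be cut at its
first vertex in $X$. So the edges with both ends in $X$ have no influence on whether
$X$ is closed, and the family of closed supersets of $S$ stays the same.
\end{proof}

\begin{lemma}
\label{lm:schedule}
Let $G_0,\ldots,G_T$ be a dynamic $n$-vertex graph with $\wcol_r(G_t)\le w$ for all
$t$. Then it has a schedule of width $(5w)^{r^2}$ and cost at most
$(8\lceil\log_2n\rceil+1)T$.
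\end{lemma}

\begin{proof}
Let $h=\lceil\log_2n\rceil$. For each $s\in\{0,\ldots,T\}$, fix an order $\rho_s$
with $\wcol_r(G_s,\rho_s)\le w$. For $t\in[T]$ and $0\le j\le h$, set
\[s_j(t)=2^j\left\lfloor (t-1)/2^j\right\rfloor\quad\mbox{and}\quad
  I_j(t)=\{s_j(t)+1,\ldots,s_j(t)+2^j\}\cap[T].\]
Note that $\{t\}=I_0(t)\subseteq\cdots\subseteq I_h(t)$. Let $S_j(t)$ be the set of
the ends of the edges updated at times in $I_j(t)$. The graphs $G_s$ with
$s\in\{s_j(t)\}\cup I_j(t)$, which include $G_{t-1}$ and $G_t$, differ only in edges
with both ends in $S_j(t)$. By Lemma~\ref{lm:closure}, the set $S_j(t)$ has the same
closure $X_j(t)$ in all of them, and $|X_j(t)|\le2^{j+2}$. In particular, $X_j(t)$
depends only on $j$ and $s_j(t)$. Setting $X_{h+1}(t)=V$, we have
\[X_0(t)\subseteq X_1(t)\subseteq\cdots\subseteq X_{h+1}(t).\]
The order $\pi_t$ starts with the vertices of $X_0(t)$, ordered arbitrarily. For
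$j=0,\ldots,h$ in turn, it continues with the vertices of
$X_{j+1}(t)\setminus X_j(t)$ ordered by $\rho_{s_j(t)}$.

We first bound the width. Consider an $r$-fan in $G_{t-1}$ or $G_t$ from a vertex $v$
to the set of its predecessors in $\pi_t$. We claim that its size is at most $4w$.
This is clear if $v\in X_0(t)$, since $|X_0(t)|\le4$. Suppose that
$v\in X_{j+1}(t)\setminus X_j(t)$, and let $s=s_j(t)$. As $X_j(t)$ is closed, at most
$3w$ paths of the fan meet $X_j(t)$. Each of the other paths avoids $S_j(t)$, so it
is a path of $G_s$, and it ends in a vertex of $X_{j+1}(t)\setminus X_j(t)$ that
precedes $v$ in $\rho_s$. The minima of these paths in $\rho_s$ are therefore
different from $v$, and so distinct. They are weakly $r$-reachable from $v$ in
$(G_s,\rho_s)$, so there are at most $w$ such paths. This proves the claim.
Propositions~\ref{prop:fan} and~\ref{prop:weak} now bound the width by
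$((4w)^r+1)^r\le(5w)^{r^2}$.

It remains to bound the cost. Let $t\ge2$, and suppose that $t-1$ is an odd multiple
of $2^{j-1}$ for some $j\in[h]$. Then $s_\ell(t-1)=s_\ell(t)$ for all $\ell\ge j$.
Hence $\pi_{t-1}$ and $\pi_t$ agree outside $X_j(t)$, and their distance is at most
$2^{j+2}$. For each $j$, there are at most $T/2^{j-1}$ such times $t$, and they
contribute at most $8T$. In the remaining case, $t-1$ is a multiple of $2^h$. There
are at most $T/2^h$ such times, and each contributes at most $n\le2^h$.
\end{proof}

\section{Online step}
\label{sec:online}

The following lemma shows that a good order $\pi$ is a degeneracy order for the
$i$-links of every order $\sigma$ that is good for the radius $i-1$, no matter how
different the two orders are.

\begin{lemma}
\label{lm:two}
Let $\pi$ and $\sigma$ be orders of a graph $G$, and let $i\in[r]$. Suppose that
$\wcol_r(G,\pi)\le W$ and $|\SR_{i-1}^\sigma(x)|\le d$ for all $x$. Then for every
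vertex $v$, there are at most $W(d+1)^r$ vertices $u<_\pi v$ such that $\{u,v\}$ is an
$i$-link of $(G,\sigma)$.
\end{lemma}

\begin{proof}
For such a vertex $u$, take a path of length at most $i$ from $v$ to $u$ whose
internal vertices are larger in $\sigma$ than both its ends. Let $x$ be the minimum of
the path in $\pi$. Then $x\in\WR_r^\pi(v)$, and $x\ne v$ because $u<_\pi v$. So the
subpath from $x$ to $u$ has length at most $i-1$, and its minimum in $\sigma$ is $u$.
That is, $u\in\WR_{i-1}^\sigma(x)$. There are at most $W$ choices of $x$, and by
Proposition~\ref{prop:weak} at most $(d+1)^{i-1}$ choices of $u$ for each of them.
\end{proof}

We now show that an online algorithm can compete with every schedule.

\begin{theorem}
\label{thm:online}
For every $r$, there exists $\beta$ such that the following holds for every integer
$W\ge2$. There is a deterministic data structure that is given $n$, $W$ and then the
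updates one by one. If the dynamic graph $G_0,\ldots,G_T$ has a schedule of width $W$
and cost $C$, then
\begin{itemize}
\item the $T$ updates are processed in total time $O(W^\beta(T+C))$,
\item after the update at time $t$, the data structure holds an order $\sigma$ with
      $\wcol_r(G_t,\sigma)\le W^\beta$, and
\item two vertices can be compared in $\sigma$ in constant time, and each set
      $\WR_r^\sigma(v)$ can be listed in time $O(W^\beta)$.
\end{itemize}
\end{theorem}

\begin{proof}
Set $D_0=0$, and define for $i=1,\ldots,r$ in turn
\begin{align*}
K_i&=W(D_{i-1}+1)^r, & E_i&=1+4D_{i-1}^2(B_1+\cdots+B_{i-1}),\\
B_i&=3K_i+2E_i, & D_i&=2rB_i.
\end{align*}
For fixed $r$, all these numbers are polynomials in $W$, and $D_r$ is the largest of
them. We describe the data structure and then analyze it in several parts.

\textbf{Stored data.}
The order $\sigma$, which is initially arbitrary, is kept as a doubly linked list
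with increasing integer keys. It is only changed by \emph{moves}: a move puts one
vertex at the front and gives it a key smaller by one than the smallest key. The keys
are renumbered after every $n$ moves. So comparisons take constant time and moves take
constant amortized time.

For each \emph{level} $i\in[r]$, we store a digraph $A_i$ on $V$ as lists of outgoing
arcs together with their lengths. Each arc carries a positive counter. We say that
$A_i$ \emph{represents} $(G,\sigma)$ if the set of out-neighbors of each vertex $v$ is
its set $\SR_i^\sigma(v)$ in $G$. All counters in $A_1$ are equal to one. For $i\ge2$,
each vertex $x$ also stores a possibly outdated copy of $P_i(x)$, and the counter of
an arc $(v,u)$ of $A_i$ is the number of these copies that contain $\{u,v\}$.

Each level is brought up to date by a procedure called a \emph{refresh}. To support
it, we keep two sets of vertices for each level $i$, as lists with membership flags.
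The set $M_i$ contains the vertices moved since the last refresh of level $i$. The set
$R_i$ contains the ends of the arcs that have been inserted, deleted or reversed in
$A_1,\ldots,A_{i-1}$ since that refresh. Initially, there are no arcs and all stored
sets are empty; we regard this as the result of refreshing all levels for $G_0$.

\textbf{Refreshing a level.}
A refresh of level $i$ has three phases.
\begin{enumerate}
\item Go through the arcs $(v,u)$ of $A_i$ with $v\in M_i$, and reverse those for which
      $v<_\sigma u$.
\item Create a list of \emph{requests}, each consisting of a pair of vertices and a
      number $\pm1$. For $i=1$, the first refresh after an update has a single
      request, formed by the updated edge with $+1$ for an insertion and $-1$ for a
      deletion, and the other refreshes have none. For $i\ge2$ and each $x\in R_i$,
      create a request with $-1$ for every pair in the stored copy of $P_i(x)$,
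      recompute the copy from the out-neighbors of $x$ in $A_1,\ldots,A_{i-1}$, and
      create a request with $+1$ for every pair in the new copy.
\item Add to the counter of each pair the sum of its requests, where a missing arc has
      counter zero. Delete the arcs whose counter drops to zero. If a counter becomes
      positive, insert the arc directed to the end that is smaller in $\sigma$.
      Finally, empty $M_i$ and $R_i$.
\end{enumerate}

\textbf{Processing an update.}
Set $i=1$, and repeat the following \emph{round} while $i\le r$. Refresh level $i$. If
all out-degrees in $A_i$ are at most $D_i$, increase $i$ by one. Otherwise, move all
vertices with out-degree larger than $D_i$ in $A_i$, one after another, and reset $i$
to one. We say that these moves are \emph{caused} by level $i$.

\textbf{Correctness.}
We claim that the following holds just after each refresh of level $i$, with $G$ and
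$\sigma$ being the current graph and order:
\begin{equation}
\label{eq:invariant}
A_i\mbox{ represents }(G,\sigma),\mbox{ and }|\SR_{i-1}^\sigma(x)|\le D_{i-1}
\mbox{ for all }x.
\end{equation}
We use induction on the number of refreshes. When level $i$ is refreshed, all lower
levels have been refreshed and have passed the degree test since the last move and the
last update. So they represent $(G,\sigma)$, and the second part
of~\eqref{eq:invariant} holds; for $i=1$, this part is trivial.

If the tail of an arc of $A_i$ has not been moved, then it is still larger than the
head. So all arcs point to their smaller end after the first phase. This proves the
claim for $i=1$. Let $i\ge2$. A vertex $x\notin R_i$ has the same out-neighbors in
$A_1,\ldots,A_{i-1}$ as at the previous refresh of level $i$, and so its copy of
$P_i(x)$ is correct. The other copies are corrected in the second phase.
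Proposition~\ref{prop:links} now implies that $A_i$ represents $(G,\sigma)$ after the
third phase.

If the processing of an update terminates, then all the digraphs represent
$(G,\sigma)$ and have out-degrees at most $D_r$. By Proposition~\ref{prop:weak}, we
have $\wcol_r(G,\sigma)\le(D_r+1)^r$, and each set $\WR_r^\sigma(v)$ can be listed in
time polynomial in $D_r$.

\textbf{Potential.}
Fix a schedule $\pi_1,\ldots,\pi_T$ of width $W$ and cost $C$. While the update at time
$t$ is processed, the \emph{reference order} $\pi$ is $\pi_t$. Between refreshes of
level $i$, the digraph $A_i$ satisfies~\eqref{eq:invariant} for one of the graphs
$G_{t-1}$ and $G_t$ and for some, possibly earlier, order $\sigma$. By
Lemma~\ref{lm:two},
\begin{equation}
\label{eq:degenerate}
\mbox{each vertex has at most $K_i$ neighbors in $A_i$ that precede it in $\pi$,}
\end{equation}
where both in-neighbors and out-neighbors are counted. Call an arc $(v,u)$
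\emph{inverted} if $v<_\pi u$, and let $\Phi_i$ be the number of inverted arcs of
$A_i$. Initially, $\Phi_i=0$. It can change in three ways.

First, the reference order changes from $\pi_{t-1}$ to $\pi_t$ between two updates. At
that moment, $A_i$ satisfies~\eqref{eq:invariant} for $G_{t-1}$, and
so~\eqref{eq:degenerate} holds for both orders. Suppose that they agree outside $Q$. If
they compare the ends of an arc differently, then one end is in $Q$, and this end is
the larger one in one of the two orders. So $\Phi_i$ grows by at most $2K_i|Q|$. The
total growth of this kind is at most $2K_iC$.

Second, consider the first phase of a refresh of level $i$, and let $f$ be the number
of arcs with the tail in $M_i$ at its start. By~\eqref{eq:degenerate}, at most
$K_i|M_i|$ of these arcs have their $\pi$-larger end in $M_i$. Each of the others is an
arc $(v,u)$ with $v\in M_i$, $u\notin M_i$ and $v<_\pi u$, so it is inverted. Since $v$
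has been moved and $u$ has not, this arc is reversed and ceases to be inverted. Hence
$\Phi_i$ grows by at most $2K_i|M_i|-f$.

Third, $\Phi_i$ grows by at most one for each request handled in the third phase.

\textbf{Number of moves.}
Stop the computation at the end of an arbitrary round. Let $m_i$ be the number of moves
caused by level $i$ so far, and set
\[m=m_1+\cdots+m_r\quad\mbox{and}\quad Z=m+T+C.\]
Let $q_i$ be the number of requests created at level $i$, and let $f_i$ be the sum of
the numbers $f$ over the refreshes of level $i$. The sizes of $M_i$ at these refreshes
sum to at most $m$. Adding up the changes of the potential gives
\begin{equation}
\label{eq:potential}
f_i+\Phi_i\le 2K_iC+2K_im+q_i\le2K_iZ+q_i.
\end{equation}
We next show by induction on $i$ that
\begin{equation}
\label{eq:work}
q_i\le E_iZ\quad\mbox{and}\quad q_i+f_i\le B_iZ.
\end{equation}
The second inequality follows from the first and~\eqref{eq:potential}. For $i=1$, we
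have $q_1\le T$. Let $i\ge2$. At most $q_j+f_j$ arcs have been inserted, deleted or
reversed at each level $j<i$, and each such change adds at most two vertices to $R_i$.
By~\eqref{eq:invariant}, both the old and the new copy of $P_i(x)$ have at most
$D_{i-1}^2$ elements, so each vertex of $R_i$ creates at most $2D_{i-1}^2$ requests.
Therefore,
\[q_i\le4D_{i-1}^2\sum_{j<i}(q_j+f_j)\le E_iZ,\]
which proves~\eqref{eq:work}.

Consider a move of a vertex $v$ caused by level $i$. The vertex $v$ has more than $D_i$
outgoing arcs in $A_i$, and it keeps them until the next refresh of level $i$. Level
$i$ causes no other move of $v$ before that refresh. If the refresh has already taken
place, these arcs have been counted in $f_i$. If not, then by~\eqref{eq:degenerate} all
but at most $K_i$ of them are counted in $\Phi_i$. Using~\eqref{eq:potential}
and~\eqref{eq:work}, we obtain
\[D_im_i\le f_i+\Phi_i+K_im\le(3K_i+E_i)Z\le B_iZ.\]
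Since $D_i=2rB_i$, it follows that $m_i\le Z/(2r)$ for every $i$, and so $m\le Z/2$. In
other words,
\[m\le T+C\quad\mbox{and}\quad Z\le2(T+C).\]
Every round either increases $i$ or makes a move, so at most $r(T+m)\le2r(T+C)$ rounds
have been performed. As the stopping point was arbitrary, the processing of every update
terminates, and all the bounds hold for the entire computation.

\textbf{Running time.}
Consider a refresh of level $i$ with $q$ requests, and let $f$ be as above. Its first
phase takes time $O(1+|M_i|+f)$. Its second phase takes time polynomial in $D_r$ for each
vertex of $R_i$. For the third phase, we hand each request to the $\sigma$-larger vertex
of its pair, which is the vertex that stores the corresponding arc if the arc exists. Each
vertex with a request then merges its requests with its list of arcs in linear time, using
one shared array indexed by $V$.

A vertex that had out-degree larger than $D_i$ after the previous refresh of level $i$ was
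moved at once, and so it belongs to $M_i$. Hence the lists read in the third phase have
total length at most $D_iq+f$. For the same reason, the degree test only needs to inspect
the vertices that were in $M_i$ and those whose lists have changed. Recording a move or a
change of an arc in the sets $M_j$ and $R_j$ takes time $O(r)$. The sizes of $R_i$ over all
refreshes sum to at most $2\sum_{j<i}(q_j+f_j)$. By~\eqref{eq:work}, the total time is thus
at most $Z$ times a polynomial in $D_r$. The theorem follows with $\beta$ large enough in
terms of $r$.
\end{proof}

If all the graphs $G_t$ are subgraphs of one graph $H$ with $\wcol_r(H)\le W$, then there is
a schedule of cost zero. So the amortized update time does not depend on $n$ in this case,
even though the algorithm does not know $H$. This applies in particular when there are no
deletions.

\section{Graphs with bounded expansion}
\label{sec:main}

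The two steps combine to give the main result.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Run the data structure of Theorem~\ref{thm:online} with $W=(5w)^{r^2}$. For every $T$,
Lemma~\ref{lm:schedule} provides a schedule of width $W$ and cost $O(T\log n)$ for the first
$T$ updates, so they are processed in time $O(W^\beta T\log n)$. As $5w\le w^4$, we can take
$\gamma=4r^2\beta$.
\end{proof}

To pass from orders to colorings, we adapt two ideas known for proper colorings. In the
implicit model, we simulate a distributed algorithm at query time, as done by Christiansen,
Nowicki and Rotenberg~\cite{ChrNR23}. In the explicit model, we use a hierarchy of
periodically recolored sets with disjoint palettes, as done by Barba et
al.~\cite{BarCKLRRV19}. In a centered coloring, such a set interacts with itself through the
rest of the graph, and this is handled by Lemma~\ref{lm:absorb}.

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
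Set $r=2^p-1$. Since $\wcol_r$ is bounded on $\CC$, Theorem~\ref{thm:order} allows us to
maintain, in amortized time $O(\log n)$, an order $\sigma$ with $\wcol_r(G,\sigma)\le k$,
where $k$ depends only on $\CC$ and $p$. Each set $\WR_r(v)$ can be listed in constant time.

\textbf{Implicit coloring.}
For $j\in[k]$, let the \emph{$j$-th parent} of a vertex $v$ be the $j$-th smallest element of
$\WR_r(v)\setminus\{v\}$, if it exists. A parent of $v$ precedes $v$, so the $j$-th parents
define a rooted forest $F_j$ on $[n]$.

We use the algorithm of Cole and Vishkin~\cite{ColV86}, in the form for rooted forests given
in~\cite{GolPS88}. It starts with the names of the vertices as colors. In each iteration, every
vertex finds the lowest position $a$ where the binary expansions of its color and of the color
of its parent differ, with $a=0$ for a root. Its new color is $2a$ plus its own bit at this
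position. After $O(\log^* n)$ iterations, the coloring is proper and uses six colors. The final
color of a vertex is determined by its name and the names of its first $O(\log^* n)$ ancestors.
It can be computed from them in time $O((\log^* n)^2)$, using a precomputed table of size $O(n)$
for the lowest non-zero bit.

Color each vertex by the $k$-tuple of its colors in $F_1,\ldots,F_k$. This uses at most $6^k$
colors, and every vertex $v$ has a color different from those of the other vertices of
$\WR_r(v)$. If $H$ is a connected subgraph with diameter at most $r$, then its smallest vertex
is weakly $r$-reachable from all its vertices, and so its color is unique in $H$. The coloring
is $p$-centered by Proposition~\ref{prop:centered}.

\textbf{Patches.}
For the explicit coloring, we first describe how to compute from a set $S$ of vertices, using the
current graph and order, a set $X\supseteq S$ and a coloring $\varphi$ of $X$. We call
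$(X,\varphi)$ a \emph{patch} for $S$. Let $X$ be the set from Lemma~\ref{lm:absorb} applied with
$w=k$. So $|X|\le2|S|$, and every vertex outside $X$ is weakly $r$-reachable from fewer than $2k$
vertices of $X$. Two distinct vertices $u$ and $v$ of $X$ are in \emph{conflict} if one of them is
weakly $r$-reachable from the other, or if $\WR_r(u)\cap\WR_r(v)$ contains a vertex outside $X$.
Each vertex of $X$ is in conflict with at most $k+2k^2\le3k^2$ smaller vertices. The graph of
conflicts is thus $3k^2$-degenerate, and we let $\varphi$ be its proper coloring with at most
$3k^2+1$ colors.

A patch can be computed in time $O(|S|+1)$. Whenever a vertex $x$ enters $X$, we list $\WR_r(x)$
and record $x$ at each of its elements. These records show which vertices have to be added to $X$,
and at the end they give all conflicts. The coloring $\varphi$ is then found greedily in linear
time.

\textbf{Explicit coloring.}
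Let $b=\lceil n^{1/L}\rceil$. At time $t$, write $t_j=b^j\lfloor t/b^j\rfloor$ for
$j=0,\ldots,L$, so that $t=t_0\ge t_1\ge\cdots\ge t_L$. For $j<L$, let $S_j$ be the set of the ends
of the edges updated at the times $s$ with $t_{j+1}<s\le t_j$, and let $S_L=V$. The set $S_j$
changes only at times divisible by $b^j$. At each such time, including the time zero, we compute a
new patch $(X_j,\varphi_j)$ for $S_j$ once the order has been updated. So the current patch for $S_j$
was computed for the graph $G_{t_j}$. The color of a vertex $v$ is the pair $(j,\varphi_j(v))$, where
$j$ is the smallest index with $v\in X_j$. There are at most $(L+1)(3k^2+1)$ colors.

For each $j<L$, we keep the set of the ends of the edges updated after the time $t_{j+1}$. This takes
amortized time $O(L)$ per update and provides $S_j$ when it is needed. Each vertex $v$ keeps its pairs
$(j,\varphi_j(v))$ on a stack, with its color on the top. The patches replaced at any one time have the
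indices $0,\ldots,j$ for some $j$, so the stacks can be updated in time proportional to the sizes of the
old and new patches. For $j<L$, we have $|S_j|\le2b^{j+1}$, and so the $j$-th patch costs time
$O(b^{j+1})$ once in $b^j$ updates. The last patch costs time $O(n)$ once in $b^L\ge n$ updates. The
amortized update time is $O(Lb+\log n)$, which is $O(Ln^{1/L})$ because $Ln^{1/L}\ge\ln n$.

It remains to verify the assumption of Proposition~\ref{prop:centered}. Let $H$ be a connected subgraph
of $G_t$ with diameter at most $r$, and let $j$ be the smallest index such that $H$ meets $X_j$. The ends
of all edges updated after the time $t_j$ lie in $S_0\cup\cdots\cup S_{j-1}$, which $H$ avoids. Hence $H$
is a subgraph of $G_{t_j}$. In the rest of the proof, we refer to the graph and the order for which the
patch $(X_j,\varphi_j)$ was computed.

Let $u$ be the smallest vertex of $V(H)\cap X_j$, and let $v$ be any other vertex of this set. Take a path
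in $H$ of length at most $r$ from $u$ to $v$, and let $x$ be its smallest vertex. Then
$x\in\WR_r(u)\cap\WR_r(v)$. If $x\in X_j$, then $x=u$ by the choice of $u$. So $u$ and $v$ are in conflict
whether $x$ belongs to $X_j$ or not, and $\varphi_j(u)\ne\varphi_j(v)$. The colors of the vertices of $H$
outside $X_j$ have the first coordinate larger than $j$. We conclude that the color of $u$ is unique in $H$.
\end{proof}

\end{document}
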